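# Octonion-valued 8-forms and a sharp Wirtinger inequality on the four Rosenfeld planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotrbatý expressed the Spin(9)-invariant 8-form on 𝕆² through the two octonionic coordinate 1-forms, and asked whether this extends to Spin(10), Spin(12) and Spin(16). We give one formula covering all four cases. We then prove that all four forms have comass exactly 8!, attained only on octonionic lines. Consequently, the sphere 𝕆P¹ is homologically volume-minimizing in EIII, EVI and EVIII. We determine all minimizing cycles in every positive multiple of its class.

## 1. Known results and new results

### 1.1 Known results

Up to scale, there is exactly one Spin(9)-invariant 8-form on 𝕆² [BG]. Berger [Be] gave an integral formula for it, and algebraic formulas appear in [CGM, PP1]. In terms of the coordinate forms $dx,dy$, put
$$\Psi_{40}=((\overline{dx}\wedge dx)\wedge\overline{dx})\wedge dx,\qquad \Psi_{31}=((\overline{dy}\wedge dx)\wedge\overline{dx})\wedge dx,$$
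and define $\Psi_{04},\Psi_{13}$ by interchanging $x$ and $y$. Kotrbatý [K] proved that
$$\Psi_8=\Psi_{40}\wedge\overline{\Psi_{40}}+4\Psi_{31}\wedge\overline{\Psi_{31}}-10\operatorname{Re}(\Psi_{31}\wedge\Psi_{13})+4\Psi_{13}\wedge\overline{\Psi_{13}}+\Psi_{04}\wedge\overline{\Psi_{04}}$$
is Spin(9)-invariant and restricts to $8!\,\mathrm{vol}$ on $\mathbb O\oplus0$. This calculus was developed further in [KW], still for the octonionic plane.

Let $\mathbb K\subset\mathbb O$ be one of $\mathbb R,\mathbb C,\mathbb H,\mathbb O$. Then $V_{\mathbb K}=(\mathbb K\otimes\mathbb O)^2$ is the holonomy representation of a compact symmetric space $M_{\mathbb K}$, a Rosenfeld plane:

| $\mathbb K$ | $M_{\mathbb K}$ | isometry type | group $G_{\mathbb K}$ acting on $V_{\mathbb K}$ | dimension |
|---|---|---|---|---|
| ℝ | 𝕆P² | F₄ | Spin(9) | 16 |
| ℂ | EIII | E₆ | Spin(10)·U(1) | 32 |
| ℍ | EVI | E₇ | Spin(12)·Sp(1) | 64 |
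| 𝕆 | EVIII | E₈ | Spin(16) | 128 |

Let $\psi$ be the skew matrix of Kähler forms of the standard generators of $\mathfrak{spin}(n)$, where $n=8+\dim\mathbb K$. Write
$$\det(t-\psi)=t^n+\tau_2t^{n-2}+\tau_4t^{n-4}+\cdots .$$
Parton and Piccinni [PP2, P] introduced the invariant 8-form $\tau_4$ and identified its class as a cohomology generator. The introduction of [K] asks whether the method of octonion-valued forms extends to these spaces.

The *comass* of an 8-form is its maximum on oriented orthonormal 8-frames [HL]. For $\mathbb K=\mathbb R$ it follows from Berger's integral formula, and I claim no novelty for that case. Related calibrations are the Euler and first Pontryagin forms of Grassmannians [GMZ, GMM], and the 4-forms on ℝ¹⁶ studied in [BP]. To my knowledge, the comass of $\tau_4$ has not been determined for $\mathbb K=\mathbb C,\mathbb H$ or $\mathbb O$.

### 1.2 New results

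Give $A=\mathbb K\otimes\mathbb O$ the factorwise product, conjugation, real part and inner product. Let $dx,dy$ be the $A$-valued coordinate forms on $V_{\mathbb K}=A^2$, and define $\Psi_{31},\Psi_{13}$ as above. For a form $\eta$ of even degree, put $Q(\eta)=\operatorname{Re}(\eta\wedge\bar\eta)$. This is the sum of the wedge squares of its components.

Choose orthonormal bases $(p_i)$ of $\mathbb K$ and $(q_j)$ of $\mathbb O$, and set
$$\theta=\overline{dy}\wedge dx=\sum_i p_i\otimes\theta_i,\qquad N(a)=\overline{dy}\wedge(dy\wedge a)-(a\wedge\overline{dx})\wedge dx,$$
$$\alpha(p)=(\mathrm{id}\otimes\operatorname{Re})N(p\otimes1),\qquad \beta(q)=(\operatorname{Re}\otimes\mathrm{id})N(1\otimes q).$$
Thus $N,\alpha,\beta$ are 2-forms with values in the endomorphisms of $A,\mathbb K,\mathbb O$ respectively. Put $\widetilde N=\alpha\otimes1-1\otimes\beta$.

**Theorem 1.** The real 8-form
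$$\begin{aligned}\Psi_{\mathbb K}={}&\tfrac18\sum_iQ(\alpha^2p_i)+\tfrac18\sum_jQ(\beta^2q_j)+\tfrac12Q(\Psi_{31}-\overline{\Psi_{13}})\\&+\tfrac32Q(\widetilde N\theta)+4\sum_{i,i'}\big(\operatorname{Re}(\theta_i\wedge\overline{\theta_{i'}})\big)^2\end{aligned}$$
is $G_{\mathbb K}$-invariant and satisfies
$$\Psi_{\mathbb K}=2\operatorname{tr}\psi^4=4\tau_2^2-8\tau_4 .$$
Its restriction to $\mathbb O^2=V_{\mathbb R}$ is exactly Kotrbatý's $\Psi_8$.

This answers the question in [K]. Like the formula for the Kraines form in [K], ours involves sums over bases. For $\mathbb K\ne\mathbb R$ it also uses the two partial real parts.

Call an oriented 8-plane in $V_{\mathbb K}$ an *octonionic line* if it lies in the $G_{\mathbb K}$-orbit of $\ell_0=(1\otimes\mathbb O)\oplus0$, oriented by $\Psi_8$. The main result of this paper is the following.

**Theorem 2.** For each $\mathbb K$, each real $\kappa$ with $|\kappa|\le6$, and each oriented 8-plane $\xi\subset V_{\mathbb K}$,
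$$(\Psi_{\mathbb K}+\kappa\,\tau_2^2)(\xi)\le 8!,$$
with equality if and only if $\xi$ is an octonionic line. In particular, $\Psi_{\mathbb K}/8!$ and $-\tau_4/7!$ are calibrations (take $\kappa=0$ and $\kappa=-4$).

**Theorem 3.** The plane $\ell_0$ is tangent to a totally geodesic sphere $L\cong S^8$ in $M_{\mathbb K}$. Let $d\ge1$ be an integer. Every integral 8-cycle in the class $d[L]\in H_8(M_{\mathbb K};\mathbb R)$ has mass at least $d\operatorname{vol}(L)$. Equality holds exactly for sums of $d$ translates of $L$ under the connected isometry group.

To prove Theorem 2, we use triality on the test plane $\xi$ itself. This writes $\operatorname{tr}\psi^4(\xi)$ as the difference of the fourth moments of two symmetric matrices whose lower moments agree. Clifford algebra controls the spectrum of one of them, and three explicit quartic polynomials then give the sharp bound.

We use standard facts on Clifford modules and triality from [Ha]. Matrix norms are Frobenius norms.

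## 2. The model and the proof of Theorem 1

Left and right multiplication in $\mathbb O$ satisfy $L_u^T=L_{\bar u}$, $R_u^T=R_{\bar u}$ and
$$L_{\bar u}L_v+L_{\bar v}L_u=R_{\bar u}R_v+R_{\bar v}R_u=2\langle u,v\rangle.\tag{1}$$
The two transpose identities also hold in $A$.

On $D=D^+\oplus D^-=\mathbb O\oplus\mathbb O$ define
$$c(u)(x,y)=(yu,x\bar u),\qquad\varepsilon(x,y)=(x,-y).$$
On $S=D\otimes D$ define
$$\gamma(p,q)=c(p)\otimes\varepsilon+1\otimes c(q),\qquad(p,q)\in\mathbb O\oplus\mathbb O=\mathbb R^{16}.$$
These operators are symmetric, with $c(u)^2=|u|^2$ and $\gamma(e)^2=|e|^2$. One half-spin space is
$$S^+=(D^+\otimes D^+)\oplus(D^-\otimes D^-)=V_{\mathbb O}.$$

For an orthonormal basis $(e_a)$ of $\mathbb R^{16}$, write $\gamma_a=\gamma(e_a)$. On $S^+$ put
$$J_{ab}=\gamma_a\gamma_b\ \ (a\neq b),\qquad J_{aa}=0,\qquad\psi_{ab}(v,w)=\langle v,J_{ab}w\rangle.$$
These transform tensorially under a change of orthonormal basis.

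Let $E_{\mathbb K}=\mathbb K\oplus\mathbb O$. The $J_{ab}$ with indices in $E_{\mathbb K}$ preserve $V_{\mathbb K}$ and define the (half-)spin representation of $\mathrm{Spin}(E_{\mathbb K})$ on it. The matrix $\psi$ of §1 consists of the corresponding forms $\psi_{ab}|_{V_{\mathbb K}}$. For $\mathbb K=\mathbb R$ this is the model of Spin(9) used in [K].

For $\mathbb K=\mathbb C,\mathbb H$, the extra factor of $G_{\mathbb K}$ acts by left multiplication by unit elements of $\mathbb K$. It commutes with these $J_{ab}$ because $\mathbb K$ is associative. Hence $\operatorname{tr}\psi^2$ and $\operatorname{tr}\psi^4$ are $G_{\mathbb K}$-invariant.

**Proof of Theorem 1.** For $v=(x,y)$ and $w=(x',y')$ we have
$$N(v,w)=T-T^T,\qquad T=L_{\bar y}L_{y'}+R_xR_{\bar x'}.$$
Suppose $x,y,x',y'$ are pure tensors. By (1), each summand of $T$ has the form $(s+B)\otimes(s'+B')$, with $s,s'$ scalars and $B,B'$ skew. Its skew part is $s'B\otimes1+s\,1\otimes B'$. By bilinearity, $\alpha$ and $\beta$ are skew and
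$$N=\alpha\otimes1+1\otimes\beta.$$

Let $a,a'$ be orthonormal and lie in the same summand of $E_{\mathbb K}$, identified with $\mathbb K\otimes1$ or $1\otimes\mathbb O$. Then
$$\psi_{aa'}(v,w)=\langle x\bar a,x'\bar a'\rangle+\langle ya,y'a'\rangle=\langle a,Ta'\rangle.$$
Antisymmetrizing in $v,w$ gives $2\psi_{aa'}=\langle a,Na'\rangle$. For $p\in\mathbb K$, $q\in\mathbb O$ and $a=p\otimes q$, we have
$$\psi_{pq}(v,w)=\langle x,y'a\rangle-\langle y,x'\bar a\rangle=-\langle\theta(v,w),a\rangle.$$
Regarding elements of $A$ as $(\dim\mathbb K)\times8$ matrices, we obtain
$$2\psi=\begin{pmatrix}\alpha&-2\theta\\2\theta^T&\beta\end{pmatrix},\qquad N\theta=\alpha\theta-\theta\beta,\qquad\widetilde N\theta=\alpha\theta+\theta\beta.$$

All entries have even degree and so commute. Therefore
$$\begin{aligned}16\operatorname{tr}\psi^4&=\operatorname{tr}\big[(\alpha^2-4\theta\theta^T)^2\big]+\operatorname{tr}\big[(\beta^2-4\theta^T\theta)^2\big]+8Q(\widetilde N\theta)\\
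&=\operatorname{tr}\alpha^4+\operatorname{tr}\beta^4+8Q(\alpha\theta)+8Q(\theta\beta)+8Q(\widetilde N\theta)+32\operatorname{tr}\big[(\theta\theta^T)^2\big]\\
&=\operatorname{tr}\alpha^4+\operatorname{tr}\beta^4+4Q(N\theta)+12Q(\widetilde N\theta)+32\operatorname{tr}\big[(\theta\theta^T)^2\big].\end{aligned}$$
The rule $\overline{\eta\wedge\zeta}=(-1)^{\deg\eta\deg\zeta}\bar\zeta\wedge\bar\eta$ gives $N\theta=\overline{\Psi_{13}}-\Psi_{31}$. Since $\alpha^2$ and $\beta^2$ are symmetric, the last line equals $8\Psi_{\mathbb K}$. This proves invariance. Newton's identities give $2\operatorname{tr}\psi^4=4\tau_2^2-8\tau_4$.

Every $\psi_{ab}$ with an index in $\operatorname{Im}\mathbb K\oplus0$ vanishes on $V_{\mathbb R}$, so $\Psi_{\mathbb K}$ restricts to $\Psi_{\mathbb R}$. By [BG] and [K], $\Psi_{\mathbb R}$ is a multiple of $\Psi_8$.

To find the factor, restrict to $\ell_0$, where only $\frac18\sum_jQ(\beta^2q_j)$ survives. There $\beta^4$ is a real 8-form times $c(q_1)\cdots c(q_8)|_{D^+}=\pm\mathrm{id}$. Each of the eight summands thus equals
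$$Q(\beta^21)=Q(\Psi_{40})=\Psi_8|_{\ell_0}\neq0.$$
Hence $\Psi_{\mathbb R}=\Psi_8$. ∎

## 3. An inequality for 8-planes of spinors

Let $E\subset\mathbb R^{16}$ be any subspace of dimension $n\ge8$. Let $\xi\subset S^+$ be an oriented 8-plane, with orthogonal projection $P$. Summing over an orthonormal basis of $E$, define
$$\Theta_E=\sum_{a,b,c,d}(\psi_{ab}\wedge\psi_{bc}\wedge\psi_{cd}\wedge\psi_{da})(\xi),\qquad m_E=\sum_{a,b}\|PJ_{ab}P\|^2.$$
Put $m=m_{\mathbb R^{16}}$, so that $m\ge m_E$.

**Proposition 4.** We have
$$\Theta_E+31(m-m_E)\le20160=8!/2.$$
If equality holds, there is an 8-dimensional subspace $F\subset E$ such that $\xi$ is invariant under all $J_{ab}$ with indices in $F$.

The proof occupies the rest of this section.

### 3.1 Triality

The Lie algebra $\mathfrak{spin}(8)=\operatorname{span}\{c(u)c(u'):u\perp u'\}$ has representations $\rho_\pm$ on $D^\pm$. It also has a representation $\rho_0$ on $\mathbb O$, defined by $[X,c(u)]=c(\rho_0(X)u)$. Each is an isomorphism onto $\mathfrak{so}(8)$. By triality, $\rho_0\rho_+^{-1}$ and $\rho_-\rho_+^{-1}$ are the two half-spin representations of $\mathfrak{so}(D^+)$.

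Part (b) of the next lemma is the classical expression of the Pfaffian as a difference of half-spin traces.

**Lemma 5.**

(a) For $k\le3$, the trace of $\rho(X_1)\cdots\rho(X_k)$ is the same for $\rho=\rho_0,\rho_+,\rho_-$.

(b) Put $\phi_i=\langle\cdot,\rho_+(X_i)\cdot\rangle$. For a suitable fixed orientation of $D^+$,
$$\phi_1\wedge\cdots\wedge\phi_4=\big(\operatorname{tr}\rho_0(X_1)\cdots\rho_0(X_4)-\operatorname{tr}\rho_-(X_1)\cdots\rho_-(X_4)\big)\,\mathrm{vol}.$$

(c) $\operatorname{tr}_{D^+}\big(Xc(u')c(u)\big)=4\langle u,\rho_0(X)u'\rangle$.

*Proof.* (a) The cases $k=0,1$ are clear. The three trace forms are proportional because $\mathfrak{spin}(8)$ is simple. For orthonormal $u,u'$ and $X=c(u)c(u')$, each gives $\operatorname{tr}\rho(X)^2=-8$. This settles $k=2$. For skew matrices $\operatorname{tr}XYZ=\frac12\operatorname{tr}X[Y,Z]$, which settles $k=3$.

(b) By (a), interchanging two adjacent $X_i$ does not change the right side. Both sides are thus symmetric multilinear, and we may take all $X_i$ equal to $X$. In some oriented orthonormal coframe, $\phi=\sum_{j=1}^4 t_j\,u^{2j-1}\wedge u^{2j}$, so $\phi^4=24t_1t_2t_3t_4\,\mathrm{vol}$.

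The half-spin eigenvalues are $\frac i2\sum_j\epsilon_jt_j$ with $\epsilon_j=\pm1$. Orient $D^+$ so that $\prod\epsilon_j=1$ corresponds to $\rho_0$. The difference of traces is then
$$\tfrac1{16}\sum_\epsilon\epsilon_1\epsilon_2\epsilon_3\epsilon_4\Big(\sum_j\epsilon_jt_j\Big)^4=24t_1t_2t_3t_4.$$

(c) We have
$$16\langle u,\rho_0(X)u'\rangle=\operatorname{tr}_D\big(c(u)[X,c(u')]\big)=2\operatorname{tr}_D\big(Xc(u')c(u)\big).$$
By (a), $D^+$ and $D^-$ contribute equally to the last trace. ∎

Choose an orientation-preserving isometry $f:D^+\to\xi$, and extend it by zero on $D^-$. Define $X_{ab}\in\mathfrak{spin}(8)$ by $\rho_+(X_{ab})=f^TJ_{ab}f|_{D^+}$. With indices in $E$, form the block matrices
$$H=(\rho_0(X_{ab}))\ \text{ on }E\otimes\mathbb O,\qquad H_-=(\rho_-(X_{ab}))\ \text{ on }E\otimes D^-.$$
They are symmetric and have zero diagonal blocks. Lemma 5 gives
$$\operatorname{tr}H^2=m_E,\qquad\Theta_E=\operatorname{tr}H^4-\operatorname{tr}H_-^4.\tag{2}$$

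For a subspace $U\subset E$, let $\Pi_U$ be the projection onto $U$ tensored with the identity. By Lemma 5(a), $\operatorname{tr}\Pi_UH^k=\operatorname{tr}\Pi_UH_-^k$ for $0\le k\le3$. Hence every monic quartic $r$ that is nonnegative on $\mathbb R$ satisfies
$$\operatorname{tr}\Pi_UH^4-\operatorname{tr}\Pi_UH_-^4=\operatorname{tr}\Pi_Ur(H)-\operatorname{tr}\Pi_Ur(H_-)\le\operatorname{tr}\Pi_Ur(H).\tag{3}$$

### 3.2 The spectrum of H

Let $\lambda\ge\lambda'$ be the two largest eigenvalues of $H$, counted with multiplicity. Take a unit eigenvector for $\lambda$, with singular value decomposition
$$z=\sum_{a=1}^8s_a\,e_a\otimes u_a,\qquad s_1\ge\dots\ge s_8\ge0,\qquad\sum s_a^2=1.$$
Here the $e_a\in E$ are orthonormal, as are the $u_a\in\mathbb O$. Extend $e_1,\dots,e_8$ to orthonormal bases of $E$ and $\mathbb R^{16}$. Put
$$F=\operatorname{span}(e_1,\dots,e_8),\qquad\Gamma=\gamma_1\cdots\gamma_8,\qquad g=\tfrac18\operatorname{tr}(P\Gamma),\qquad\mu=\operatorname{tr}\Pi_FH^2.$$

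**Lemma 6.**

(a) The spectrum of $H$ lies in $[-2,14]$.

(b) If $\lambda=14$, then $\xi$ is invariant under $J_{ab}$ for all $a,b\le8$.

(c) If $\lambda\ge12$, then $28g^2\ge\lambda(\lambda-12)$.

*Proof.* For any $w=\sum e_a\otimes w_a\in E\otimes\mathbb O$, Lemma 5(c) gives
$$\Big\|\sum_a\gamma_af\,c(w_a)\Big\|^2=8|w|^2+\sum_{a\ne b}\operatorname{tr}_{D^+}\big(X_{ab}c(w_b)c(w_a)\big)=4\langle w,(H+2)w\rangle.\tag{4}$$
Thus $H\ge-2$.

For $a\le8$, define $\sigma_a(Y)=\gamma_aYc(u_a)$ on $\operatorname{Hom}(D,S)$. These are commuting symmetric involutions. Since $\|f\|^2=8$, equation (4) gives
$$4(\lambda+2)=\Big\|\sum s_a\sigma_af\Big\|^2\le8\Big(\sum s_a\Big)^2\le64.\tag{5}$$
This proves (a).

If $\lambda=14$, then all $s_a$ are equal and all $\sigma_af$ coincide. So $\sigma_a\sigma_bf=f$, which for $a\neq b$ says $J_{ab}f=f\,c(u_a)c(u_b)$. This proves (b).

For (c), put $s=s_1+\dots+s_7$ and $\sigma=\sigma_1\cdots\sigma_8$. On a joint eigenspace of the $\sigma_a$, the absolute value of $\sum s_a\sigma_a$ is at most $s+s_8$. If $\sigma=-1$ there, then both signs occur among the $\sigma_a$, and the absolute value is at most $s-s_8$. Hence, as operators,
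$$\Big(\sum s_a\sigma_a\Big)^2\le s^2+s_8^2+2ss_8\,\sigma.$$

Since $c(u_8)\cdots c(u_1)=\pm\varepsilon$, we have $\langle f,\sigma f\rangle=\pm8g$. Also $s\le\sqrt7\,\nu$, where $\nu=\sqrt{1-s_8^2}$. The first equality in (5) now gives
$$\frac{\lambda+2}2\le7\nu^2+s_8^2+2\sqrt7\,|g|\,\nu s_8\le4+\sqrt{9+7g^2}.$$
The last expression is the largest eigenvalue of this quadratic form in the unit vector $(\nu,s_8)$. For $\lambda\ge12$ we obtain $(\lambda-6)^2\le36+28g^2$, which is (c). ∎

**Lemma 7.** $m\le480-32g^2$.

*Proof.* We use the standard Fierz expansion. Consider the products $\gamma_I|_{S^+}$, where $I\subset\{1,\dots,16\}$ has even size and is taken up to complement. They form an orthogonal basis of $\operatorname{End}S^+$, each of squared norm 128. The symmetric ones have $|I|\equiv0\pmod4$. Thus $P=P_0+P_4+P_8$, where $P_k$ lies in the span of the $\gamma_I$ with $|I|=k$.

We have $\sum_a\gamma_a\gamma_I\gamma_a=(16-2|I|)\gamma_I$ for $|I|$ even. So the map $Y\mapsto\sum_{a,b=1}^{16}J_{ab}YJ_{ab}^T$ multiplies $\gamma_I$ by $(16-2|I|)^2-16$. Therefore
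$$m=\sum_{a,b}\langle P,J_{ab}PJ_{ab}^T\rangle=240\|P_0\|^2+48\|P_4\|^2-16\|P_8\|^2.$$
Now $\|P\|^2=8$ and $\|P_0\|^2=8^2/128=\frac12$, so $m=480-64\|P_8\|^2$. Finally,
$$\|P_8\|^2\ge(\operatorname{tr}P\Gamma)^2/128=g^2/2.\qquad∎$$

**Lemma 8.** $\mu\ge\frac{16}7\lambda^2$ and $\lambda+\lambda'<22$.

*Proof.* For a block matrix $B$ on $E\otimes\mathbb O$, let $B^\flat$ be obtained by transposing each $8\times8$ block in place. This is an orthogonal involution, and $H^\flat=-H$. For $\widehat B=\frac12(B-B^\flat)$ it follows that
$$\langle H,B\rangle=\langle H,\widehat B\rangle,\qquad\|\widehat B\|^2=\tfrac12\big(\|B\|^2-\langle B,B^\flat\rangle\big).$$
If vectors $z,z'$ are written as $n\times8$ matrices $Z,Z'$, then
$$\langle zz^T,(z'z'^T)^\flat\rangle=\sum Z_{ai}Z_{bj}Z'_{aj}Z'_{bi}=\operatorname{tr}\big[(Z^TZ')^2\big].$$

First take $B=zz^T$. Then $\|\widehat B\|^2=\frac12(1-\sum s_a^4)\le\frac7{16}$ and $\Pi_F\widehat B=\widehat B$. By Cauchy–Schwarz,
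$$\lambda^2=\langle\Pi_FH,\widehat B\rangle^2\le\tfrac7{16}\mu.$$

Next let $z'\perp z$ be a unit eigenvector for $\lambda'$, and take $B=zz^T+z'z'^T$. Then $\|B\|^2=2$ and
$$\langle B,B^\flat\rangle\ge\|ZZ^T\|^2+\|Z'Z'^T\|^2-2\|Z^TZ'\|^2=\|ZZ^T-Z'Z'^T\|^2\ge0.$$
So $\|\widehat B\|\le1$. By (2) and Lemma 7, $\lambda+\lambda'\le\|H\|\le\sqrt{480}<22$. ∎

### 3.3 Proof of Proposition 4

**Case 1: $\lambda\le12$.** Use the quartic
$$r_1(t)=(t^2-6t-4)^2=31t^2+10t+40+(t+2)(t-12)(t-1)^2.$$
The last term is nonpositive on the spectrum of $H$. Equations (2) and (3), with $U=E$, give $\Theta_E\le31m_E+40\cdot8n$. By Lemma 7 and $n\le16$,
$$\Theta_E+31(m-m_E)\le31\cdot480+5120=20000<20160.$$

**Case 2: $\lambda=14-\delta$ with $0\le\delta<2$.** By Lemmas 6 and 8, the eigenvalue $\lambda$ is simple and all other eigenvalues lie in $[-2,10]$. The polynomial
$$h(t)=(t+2)(t-2)^2(t-10)$$
is nonpositive on that interval.

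For $U=F$, use
$$r_2(t)=(t+1)^2(t-7)^2=6t^2+36t+129+h(t).$$
Since $h(H)\le h(\lambda)zz^T$ and $\Pi_Fz=z$,
$$\operatorname{tr}\Pi_Fr_2(H)\le6\mu+129\cdot64+h(\lambda).$$

For $U=E\cap F^\perp$, use $r_3(t)=t^2(t-4)^2$, which is at most $36t^2$ on $[-2,10]$. Since $\Pi_Uz=0$,
$$\operatorname{tr}\Pi_Ur_3(H)\le36(m_E-\mu).$$

Adding the two instances of (3), and using $m\ge m_E$, we get
$$\Theta_E+31(m-m_E)\le8256+h(\lambda)+36m-30\mu.\tag{6}$$
The three variable terms are bounded as follows.

- The polynomial $h$ is convex on $[12,14]$, since its roots are real and at most 10. As $h(12)=2800$ and $h(14)=9216$, we have $h(\lambda)\le9216-3208\delta$.
- Lemmas 6(c) and 7 give $m\le480-\frac87\lambda(\lambda-12)\le448+\frac{128}7\delta$.
- Lemma 8 gives $\mu\ge\frac{16}7(14-\delta)^2\ge448-64\delta$.

Substituting into (6),
$$\Theta_E+31(m-m_E)\le20160-\tfrac{4408}7\,\delta.$$
This proves the inequality. Equality forces $\lambda=14$, and then Lemma 6(b) applies. ∎

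## 4. Proof of Theorem 2

Take $E=E_{\mathbb K}$ and $\xi\subset V_{\mathbb K}$, and put $m'=m-m_E$. We first show that
$$|\tau_2^2(\xi)|\le9m'.\tag{7}$$

We have $E^\perp=\mathbb K^\perp\oplus0$. The subspace $(\mathbb K\oplus\mathbb K)\otimes D\subset S$ is preserved by $\gamma(E)$ and is mapped into its orthogonal complement by $\gamma(E^\perp)$. So $\psi_{ab}$ vanishes on $V_{\mathbb K}$ when exactly one index lies in $E$. Hence
$$m'=\sum_{a,b\in E^\perp}\|PJ_{ab}P\|^2.$$
In every case $m'\le96$:

- For $\mathbb K=\mathbb R$ or $\mathbb O$, the sum is zero.
- For $\mathbb K=\mathbb H$, there are 12 off-diagonal terms, each at most 8.
- For $\mathbb K=\mathbb C$, take $x,x'\in\mathbb C$ and orthogonal $p,p'\in\mathbb C^\perp$. Alternativity gives $\langle xp,x'p'\rangle=\langle ix,x'\rangle\langle p,ip'\rangle$. Thus $\psi_{pp'}=\langle p,ip'\rangle\,\omega$ on $V_{\mathbb C}$, where $\omega$ is the Kähler form. So $m'\le6\cdot8$.

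On $S^+$ one has $\sum_{a,b=1}^{16}\psi_{ab}\wedge\psi_{ab}=0$. This is the Jacobi identity of $\mathfrak e_8=\mathfrak{spin}(16)\oplus S^+$ [Ad], and it appears in [P] as $\tau_2=0$ on EVIII. On $V_{\mathbb K}$ it gives
$$\tau_2=\tfrac12\sum_{a,b\in E}\psi_{ab}^2=-\tfrac12\sum_{a,b\in E^\perp}\psi_{ab}^2.$$

Let $\phi$ be a 2-form on $\mathbb R^8$, with skew matrix $B$ and normal form coefficients $t_1,\dots,t_4$. In the Euclidean norm on forms,
$$|\phi^2|^2=4\sum_{i<j}t_i^2t_j^2\le\tfrac32\Big(\sum t_i^2\Big)^2=\tfrac38\|B\|^4.$$
The restriction of $\tau_2$ to $\xi$ therefore has norm at most $\frac12\sqrt{3/8}\,m'$. Hence $|\tau_2^2(\xi)|\le\frac3{32}m'^2\le9m'$, which is (7).

For $|\kappa|\le6$, Theorem 1, inequality (7) and Proposition 4 now give
$$(\Psi_{\mathbb K}+\kappa\tau_2^2)(\xi)\le2\Theta_E+54m'\le2(\Theta_E+31m')\le8!.$$

On $\ell_0$ we have $m'=0$ and $\Psi_{\mathbb K}(\ell_0)=\Psi_8(\ell_0)=8!$. By invariance, equality holds on every octonionic line.

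Conversely, suppose that equality holds. By Proposition 4, there is an 8-dimensional $F\subset E$ such that $\xi$ is a module over the even Clifford algebra of $F$. This algebra is $\operatorname{End}\mathbb R^8\oplus\operatorname{End}\mathbb R^8$, so its volume element $\Gamma$ acts on $\xi$ as $+1$ or $-1$.

Since $\dim E\ge9$, the group $\mathrm{Spin}(E)$ is transitive on oriented 8-planes of $E$. We can therefore move $F$ to $0\oplus\mathbb O$ with either orientation. The volume element of $0\oplus\mathbb O$ is $\pm1\otimes\varepsilon$, so we may arrange that $\xi\subset A\oplus0$.

Now $\xi\subset\mathbb K\otimes\mathbb O$ is invariant under $1\otimes\operatorname{End}\mathbb O$. Hence $\xi=p\otimes\mathbb O$ for a unit $p\in\mathbb K$. The element $\gamma(p,0)\gamma(1,0)$ of $\mathrm{Spin}(E)$ maps $\ell_0$ onto $\xi$. The orientations agree because the invariant form is positive on both planes. ∎

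## 5. Proof of Theorem 3

The form $\Psi_{\mathbb K}/8!$ is holonomy-invariant. It therefore defines a parallel, hence closed, form $\varphi$ on $M_{\mathbb K}$. By Theorem 2, $\varphi$ has comass one.

**The sphere.** Write the isometry algebra as $\mathfrak h\oplus V_{\mathbb K}$, with $\mathfrak h=\operatorname{Lie}G_{\mathbb K}$. For an invariant inner product, $\langle[v,w],Z\rangle=\langle Zv,w\rangle$.

The subalgebra $\mathfrak{spin}(0\oplus\mathbb O)$ acts on $\ell_0$ as $\mathfrak{so}(8)$. Its orthogonal complement in $\mathfrak h$ is spanned by the remaining $J_{ab}$ and, for $\mathbb K=\mathbb C,\mathbb H$, by left multiplications by $\operatorname{Im}\mathbb K$. By §2, an element of this complement acts on $\ell_0$ as
$$(1\otimes w,0)\longmapsto\Big(p\otimes w,\ \sum_ip_i\otimes wd_i\Big)\in\ell_0^\perp,\qquad p\in\operatorname{Im}\mathbb K,\quad d_i\in\mathbb O.\tag{8}$$
It follows that $[\ell_0,\ell_0]=\mathfrak{spin}(0\oplus\mathbb O)$. So $\ell_0$ is a Lie triple system, tangent to a complete totally geodesic submanifold $L$ of constant positive curvature. The form $\varphi$ restricts to a volume form on $L$. Thus $L$ is orientable, and so it is a round $S^8$.

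**The bound.** If $[T]=d[L]$, then
$$\operatorname{mass}(T)\ge T(\varphi)=d\operatorname{vol}(L).$$
Sums of $d$ translates of $L$ attain this bound. If equality holds, then $T$ is mass-minimizing and almost all of its oriented tangent planes are octonionic lines.

**Smooth calibrated submanifolds are totally geodesic.** Let $C$ be a smooth submanifold whose tangent planes are octonionic lines. After a translation, its tangent plane at a given point is $\ell_0\cong\mathbb O$. Parallel transport preserves octonionic lines. So for $v\in\ell_0$, the second fundamental form $\mathrm{II}(v,\cdot)$ is tangent to the orbit $G_{\mathbb K}\ell_0$ in the Grassmannian. By (8),
$$\mathrm{II}(v,w)=\Big(p(v)\otimes w,\ \sum_ip_i\otimes w\,d_i(v)\Big).$$

Symmetry of $\mathrm{II}$ gives $p(v)\otimes w=p(w)\otimes v$, so $p=0$. It also gives $w\,d_i(v)=v\,d_i(w)$. Taking $w=1$ shows that $d_i(v)=vb$ with $b=d_i(1)$. Hence $w(vb)=v(wb)$ for all $v,w$. For orthonormal imaginary $v,w$, identity (1) gives $w(vb)=-v(wb)$, so $b=0$. Thus $\mathrm{II}=0$.

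**Singular cycles.** We use Almgren's regularity theorem [Al]. Outside a closed set $\Sigma$ of Hausdorff dimension at most 6, a mass-minimizing integral 8-cycle is a smooth embedded submanifold with locally constant multiplicity.

Suppose $T$ attains the bound, and let $C$ be a component of its regular part. By the previous step, $C$ is an open subset of a translate $L'$ of $L$. It is also closed in $L'\setminus\Sigma$, which is connected because $\Sigma$ has dimension at most 6. Hence $C=L'\setminus\Sigma$.

So $T$ is a sum of translates of $L$ with positive integer multiplicities. Comparing masses shows that the multiplicities add up to $d$. ∎

## References

[Ad] J. F. Adams, *Lectures on Exceptional Lie Groups*, University of Chicago Press, 1996.

[Al] F. J. Almgren, *Almgren's Big Regularity Paper*, World Scientific, 2000.

[Be] M. Berger, Du côté de chez Pu, *Ann. Sci. École Norm. Sup.* (4) 5 (1972), 1–44.

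[BG] R. B. Brown and A. Gray, Riemannian manifolds with holonomy group Spin(9), in *Differential Geometry in Honor of K. Yano*, Kinokuniya, 1972.

[BP] K. B. M. Boydon and P. Piccinni, Clifford systems, Clifford structures, and their canonical differential forms, arXiv:2008.10288.

[CGM] M. Castrillón López, P. M. Gadea and I. Mykytyuk, The canonical 8-form on manifolds with holonomy group Spin(9), arXiv:0911.1079.

[GMM] H. Gluck, D. Mackenzie and F. Morgan, Volume-minimizing cycles in Grassmann manifolds, *Duke Math. J.* 79 (1995).

[GMZ] H. Gluck, F. Morgan and W. Ziller, Calibrated geometries in Grassmann manifolds, *Comment. Math. Helv.* 64 (1989).

[Ha] F. R. Harvey, *Spinors and Calibrations*, Academic Press, 1990.

[HL] R. Harvey and H. B. Lawson, Calibrated geometries, *Acta Math.* 148 (1982), 47–157.

[K] J. Kotrbatý, Octonion-valued forms and the canonical 8-form on Riemannian manifolds with a Spin(9)-structure, arXiv:1808.02452.

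[KW] J. Kotrbatý and T. Wannerer, Integral geometry on the octonionic plane, arXiv:2209.14979.

[P] P. Piccinni, On the cohomology of some exceptional symmetric spaces, arXiv:1609.06881.

[PP1] M. Parton and P. Piccinni, Spin(9) and almost complex structures on 16-dimensional manifolds, *Ann. Global Anal. Geom.* 41 (2012).

[PP2] M. Parton and P. Piccinni, The even Clifford structure of the fourth Severi variety, arXiv:1506.04624.
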